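\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\good}{\widehat\Theta_\delta}
\newcommand{\mugood}{\mu|_{\good}}
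\newcommand{\mode}{\widehat\theta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Sampling from Constrained Gibbs Measures:\\
a Short Proof of the Local Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the Poincar\'e inequality of Wang, Chen, and Chewi for a
low-temperature Gibbs distribution on the non-negative orthant, localized near
a mode on the boundary. Their proof compares the distribution with a product of
a strongly log-concave measure and exponential-type measures. We show that no
product structure is needed: adding one small quadratic to the potential makes
it strongly convex in all coordinates at once. The resulting proof takes a few
lines, uses fewer assumptions, and gives a better constant. Changing the
quadratic removes the number $d_0$ of interior coordinates from the bound. For
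log-concave targets with $d_1$ boundary coordinates, a short concentration
argument then lowers the required sample size from $d_0d_1$ to $d_0+d_1$, up to
logarithms, as those authors conjectured.
\end{abstract}

\section{Introduction}

We study probability measures on $\Theta\deq[0,\infty)^d$ with a density of the
form
\begin{equation}\label{eq:gibbs}
    \mu(\theta)\propto\pi(\theta)\exp\{n\ell(\theta)\}\,\one_\Theta(\theta)\,.
\end{equation}
The main example is a Bayesian posterior, for which $\pi$ is the prior, $n$ is
the sample size, and $\ell$ is the average log-likelihood. The question is how
large $n$ must be, relative to $d$, for Langevin dynamics to mix quickly near
the maximizer $\mode$ of $\ell$.

\paragraph{Non-regular models.}
Suppose that $\mode$ has $d_0$ positive (\emph{regular}) coordinates and $d_1$
vanishing (\emph{non-regular}) ones. Typically $\mu$ is roughly Gaussian at
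scale $n^{-1/2}$ in the former, and roughly exponential at scale $n^{-1}$ in
the latter. In particular, $\mu$ need not be log-concave near $\mode$. Wang,
Chen, and Chewi~\cite{WCC} proved that it nevertheless satisfies a Poincar\'e
inequality once it is conditioned on a ``good set'', the product of a ball and
a box at these two scales.

Their proof follows the Gaussian--exponential picture. A two-stage Taylor
expansion separates $\ell$ into a regular part, $d_1$ linear terms, and a
remainder. The remainder is removed by the Holley--Stroock principle, and the
resulting product measure is split by tensorization. The regular factor is
handled by the Bakry--\'Emery criterion. Each of the other factors requires
Holley--Stroock again, the Poincar\'e constant of the exponential law, and a
lemma on restriction to intervals.

\paragraph{Our contributions.}
We prove the same theorem from the Bakry--\'Emery criterion and the
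Holley--Stroock principle alone, each applied once. The observation is that the
Poincar\'e constant we are aiming for has order $1/n$, so curvature of order
$n$ is enough in every direction. The regular directions already have it. In
the non-regular directions the good set has width about $1/n$, so we can simply
add this curvature, at a cost to the potential of about $n\cdot n^{-2}$ per
coordinate.

The exponential shape of the non-regular coordinates thus plays no part in the
Poincar\'e inequality. It is needed only to show that the good set carries most
of the mass.

\subsection{Related works}

\paragraph{Non-asymptotic posterior sampling guarantees.}
The setting, the good set, and the theorems that we reprove are due
to~\cite{WCC}, and we know of no other proof of them. That work extends the
approach of Nickl and Wang~\cite{NW}, who used local strong log-concavity in
regular models. For the large-sample limit in non-regular models, see Bochkina
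and Green~\cite{BG} and Brunel~\cite{Bru}.

\paragraph{Convexification.}
Comparing a measure with a strongly log-concave one through a bounded
perturbation is a standard technique. Ma et al.~\cite{Ma} use it for potentials
that are strongly convex outside a ball, and Schlichting~\cite{Sch} uses a
quadratic perturbation for the uniform measure on a ball. Convexifying a
function by a diagonal quadratic, with weights adapted to the widths of the
domain, is the idea behind the $\alpha$BB method in global
optimization~\cite{ADFN}. What we add is the observation that this technique
suffices for~\eqref{eq:gibbs} and improves the known bound.

\paragraph{Concentration of log-concave measures.}
Our concentration result combines two known arguments. One is the dilation
bound for level sets of a log-concave density (see, e.g.,~\cite{KM,LV}). The
other is the coordinate shift used for ``Term IV'' in~\cite[Appendix A]{WCC}.
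Both are proved below in the form that we need.

\subsection{Notation}

We identify measures with their densities, and $\mu|_A$ is $\mu$ conditioned on
$A$. For $S\subseteq[d]$, we write $\theta_S$ for the coordinates of $\theta$
in $S$ and $\nabla_S^2$ for the corresponding diagonal block of the Hessian.
Derivatives on the boundary of $\Theta$ are one-sided. We set
$\osc f\deq\sup f-\inf f$, and $\vee$, $\wedge$ denote maximum and minimum. The
hypothesis $n\gg A$ stands for $n\ge CA$ with a large enough universal
constant $C$.

\subsection{Main results}

The following summarizes Theorem~\ref{thm:main} and
Proposition~\ref{prop:d0free}.

\begin{inftheorem}
Let the good set have radius $\delta_0\sqrt{d_0/n}$ in the regular part and
side length $\delta_1/n$ in the non-regular part. Suppose that $\pi$ is
log-concave and that, on the good set, $\ell$ is $C_{S_0}$-strongly concave in
the regular part and has Hessian bounded by $s_2$. Then $\mu$ conditioned on
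the good set has Poincar\'e constant at most
\[
    \frac{1}{nC_{S_0}}\exp\Bigl\{s_2\Bigl(\delta_0\delta_1\sqrt{\frac{d_0d_1}{n}}
    +\frac{\delta_1^2d_1}{n}\Bigr)\Bigr\}
    \;\wedge\;
    \frac{2}{nC_{S_0}}\exp\Bigl\{\Bigl(s_2+\frac{s_2^2}{C_{S_0}}\Bigr)
    \frac{\delta_1^2d_1}{n}\Bigr\}\,.
\]
\end{inftheorem}

The first bound implies the main theorem of~\cite{WCC} for all values of the
parameters (Remark~\ref{rem:compare}). The second does not involve $d_0$, and
it leads to the sample size conjectured in~\cite[Section 1.3]{WCC}
(Corollary~\ref{cor:conj}).

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the two classical tools.
Section~\ref{sec:det} proves the main theorem and states the concentration
result, whose proof is in Appendix~\ref{app:conc} and is not used for the main
theorem. Section~\ref{sec:random} treats random log-likelihoods.

\section{Preliminaries}\label{sec:prelim}

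\begin{definition}[Poincar\'e constant]
For a probability measure $\nu$ on $\R^d$, let $\CPI(\nu)$ be the smallest $C$
for which $\Var_\nu f\le C\int\norm{\nabla f}_2^2\,d\nu$ holds for every
$f\in C_c^\infty(\R^d)$.
\end{definition}

\begin{lemma}[Bakry--\'Emery criterion]\label{lem:BE}
Let $K\subseteq\R^d$ be convex, let $\alpha>0$, and let
$V:K\to\R\cup\{+\infty\}$ be such that $V-\frac\alpha2\norm{\cdot}_2^2$ is
convex. If $\nu\propto e^{-V}\one_K$ is a probability measure, then
$\CPI(\nu)\le1/\alpha$.
\end{lemma}

We call such a measure \emph{$\alpha$-strongly log-concave}. The lemma goes
back to~\cite{BL76,BE}; for non-smooth potentials on convex domains,
see~\cite[Section 3]{BoL} or~\cite{CL}. It is the same fact that~\cite{WCC}
applies to the regular factor.

\begin{lemma}[Holley--Stroock perturbation~\cite{HS}]\label{lem:HS}
If $\nu$ and $\nu'\propto e^{g}\nu$ are probability measures on $K$, then
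$\CPI(\nu')\le\CPI(\nu)\exp(\osc_K g)$.
\end{lemma}
\begin{proof}
Let $m$ and $M$ be the infimum and supremum of $d\nu'/d\nu$ over $K$. Then
\[
    \Var_{\nu'}f\le\int(f-\E_\nu f)^2\,d\nu'\le M\Var_\nu f
    \le\frac Mm\,\CPI(\nu)\int\norm{\nabla f}_2^2\,d\nu'\,.\qedhere
\]
\end{proof}

\section{Sampling from low-temperature Gibbs distributions}\label{sec:det}

\subsection{Assumptions}

Fix a partition $[d]=S_0\cup S_1$ into sets of sizes $d_0,d_1\ge1$, and a point
$\mode\in\Theta$ with $\mode_{S_1}=0$. In applications $\mode$ maximizes
$\ell$, but the Poincar\'e inequality does not require this.

\begin{definition}[Good set]\label{def:good}
For $\delta_0,\delta_1>0$, let
\[
    \good\deq\Bigl\{\theta\in\Theta:
    \norm{\theta_{S_0}-\mode_{S_0}}_2\le\delta_0\sqrt{\frac{d_0}{n}}\,,\;
    \norm{\theta_{S_1}-\mode_{S_1}}_\infty\le\frac{\delta_1}{n}\Bigr\}\,.
\]
\end{definition}

This set is convex. Whenever we write $\mugood$, it is understood that
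$\mu(\good)>0$.

\begin{assumption}[Prior]\label{ass:prior}
The function $\pi:\Theta\to[0,\infty)$ is log-concave.
\end{assumption}

\begin{assumption}[Hessian bounds]\label{ass:hess}
The function $\ell$ is $C^2$ on $\good$, and throughout $\good$,
\[
    -\nabla^2_{S_0}\ell\succeq C_{S_0}I\succ0\,,\qquad
    \norm{\nabla^2\ell}_{\rm op}\le s_2\,.
\]
\end{assumption}

Since $d_0\ge1$, these two bounds force $C_{S_0}\le s_2$.

\subsection{Main result}

\begin{theorem}[Poincar\'e inequality on the good set]\label{thm:main}
Under Assumptions~\ref{ass:prior} and~\ref{ass:hess},
\begin{equation}\label{eq:main}
    \CPI(\mugood)\le\frac{1}{nC_{S_0}}
    \exp\Bigl\{s_2\Bigl(\delta_0\delta_1\sqrt{\frac{d_0d_1}{n}}
    +\frac{\delta_1^2d_1}{n}\Bigr)\Bigr\}\,.
\end{equation}
\end{theorem}

\begin{proof}
For $t>0$, define
\[
    Q(\theta)\deq\frac{s_2}{2}\,\Bigl(t\,\norm{\theta_{S_0}-\mode_{S_0}}_2^2
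    +\bigl(2+\tfrac1t\bigr)\,\norm{\theta_{S_1}}_2^2\Bigr)\,.
\]
Let $u\in\R^d$, and put $a\deq\norm{u_{S_0}}_2$ and $b\deq\norm{u_{S_1}}_2$.
On $\good$, Assumption~\ref{ass:hess} and $2ab\le ta^2+b^2/t$ give
\begin{equation}\label{eq:convex}
\begin{aligned}
    \langle u,\nabla^2(Q-\ell)\,u\rangle
    &\ge s_2\,\bigl(ta^2+(2+\tfrac1t)\,b^2\bigr)+C_{S_0}a^2-2s_2ab-s_2b^2\\
    &\ge C_{S_0}a^2+s_2b^2\ge C_{S_0}\norm u_2^2\,.
\end{aligned}
\end{equation}
Hence $\nu\propto\pi\,e^{n(\ell-Q)}\one_{\good}$ is $nC_{S_0}$-strongly
log-concave. As $\mugood\propto e^{nQ}\nu$, Lemmas~\ref{lem:BE}
and~\ref{lem:HS} yield
\[
    \CPI(\mugood)\le\frac{1}{nC_{S_0}}\exp\bigl(n\osc_{\good}Q\bigr)\,.
\]
The two norms in $Q$ are at most $\rho_0\deq\delta_0\sqrt{d_0/n}$ and
$\rho_1\deq\delta_1\sqrt{d_1}/n$ on $\good$. With $t=\rho_1/\rho_0$ we get
$0\le Q\le s_2\,(\rho_0\rho_1+\rho_1^2)$ there, which proves~\eqref{eq:main}.
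\end{proof}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
The conclusion of~\cite[Theorem 3.4]{WCC} is
\[
    \CPI(\mugood)\le\Bigl(\frac{1}{nC_{S_0}}\vee
    \frac{4\max_{j\in S_1}\exp(\osc_{[0,\delta_1/n]}\log\pi_j)}{n^2C_{S_1}^2}\Bigr)
    \exp\Bigl\{2s_2\Bigl(\delta_0\delta_1\sqrt{\frac{d_0d_1}{n}}
    +\frac{\delta_1^2d_1}{n}\Bigr)\Bigr\}\,.
\]
The bound~\eqref{eq:main} has a prefactor that is no larger and half the
exponent. Our hypotheses are among theirs: $d_1\ge1$ is their standing
assumption, and $d_0\ge1$ is part of their Definition 3.1, which requires
$\delta_0\sqrt{d_0/n}>0$. They assume in addition that
$\pi=\bigotimes_j\pi_j$, that $\mode$ is the unique maximizer, that
$\partial_j\ell(\mode)\le-C_{S_1}<0$ for $j\in S_1$, and that the ball in the
regular part stays inside the orthant. None of these is needed.
\end{remark}

The dependence on $d_0$ in~\eqref{eq:main} comes from the first term of $Q$,
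which protects the curvature of the regular part. If we give up half of that
curvature, we can omit the term.

\begin{proposition}[A bound independent of $d_0$]\label{prop:d0free}
Under Assumptions~\ref{ass:prior} and~\ref{ass:hess},
\begin{equation}\label{eq:d0free}
    \CPI(\mugood)\le\frac{2}{nC_{S_0}}
    \exp\Bigl\{\Bigl(s_2+\frac{s_2^2}{C_{S_0}}\Bigr)\frac{\delta_1^2d_1}{n}\Bigr\}\,.
\end{equation}
\end{proposition}
\begin{proof}
Take $t=C_{S_0}/(2s_2)$ and delete the first term of $Q$, leaving
$Q(\theta)=(s_2+s_2^2/C_{S_0})\,\norm{\theta_{S_1}}_2^2$. This lowers the
left side of~\eqref{eq:convex} by $s_2ta^2=C_{S_0}a^2/2$, so $\nu$ is
$(nC_{S_0}/2)$-strongly log-concave. Conclude as before, using
$\norm{\theta_{S_1}}_2\le\rho_1$.
\end{proof}

\subsection{Concentration on the good set}

To benefit from~\eqref{eq:d0free}, we need the good set to have large mass at a
comparable sample size. This is where the gradient at the boundary enters.

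\begin{theorem}[Concentration under log-concavity]\label{thm:conc}
Suppose that $\mu$ is log-concave, that $\mode$ maximizes $\ell$ over $\Theta$,
and that $\mode_j>0$ for $j\in S_0$. Let $C_{S_0},C_{S_1},s_2>0$ and
$0<r\le C_{S_1}/(4s_2)$, and set
\[
    N\deq\{\theta\in\Theta:\norm{\theta_{S_0}-\mode_{S_0}}_2\le r\,,\;
    \norm{\theta_{S_1}}_1\le r\}\,.
\]
Assume the following:
\begin{itemize}
    \item $\ell$ is $C^2$ with $\norm{\nabla^2\ell}_{\rm op}\le s_2$ on $N$, and
    $-\nabla^2_{S_0}\ell\succeq C_{S_0}I$ on $N\cap\{\theta_{S_1}=0\}$.
    \item $\partial_j\ell(\mode)\le-C_{S_1}$ for every $j\in S_1$.
    \item $\log\pi$ is $L_\pi$-Lipschitz for $\norm{\cdot}_1$, with
    $L_\pi\le\sqrt{nC_{S_0}}\wedge(nC_{S_1}/4)$.
\end{itemize}
Let $\varepsilon\in(0,1)$ and $D\deq3d+2\log(2/\varepsilon)$. Then
$\mu(\Theta\setminus\good)\le\varepsilon$, provided that
\begin{equation}\label{eq:radii}
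    \delta_0^2\ge\frac{4D}{C_{S_0}d_0}\,,\qquad
    \delta_1\ge\frac{4}{C_{S_1}}\log\frac{2d_1}{\varepsilon}\,,\qquad
    n>\frac{4D}{C_{S_0}r^2\wedge C_{S_1}r}\,.
\end{equation}
\end{theorem}

For comparison,~\cite[Theorem 3.8]{WCC} requires $n$ to be of order at least
$d_0d_1\log^2(d/\varepsilon)$, together with a consistency assumption.

\begin{corollary}[Sample size linear in the dimension]\label{cor:conj}
In the setting of Theorem~\ref{thm:conc}, suppose also that $\pi$ is
log-concave and that $-\nabla^2_{S_0}\ell\succeq C_{S_0}I$ on all of $N$. Take
the smallest $\delta_0,\delta_1$ allowed by~\eqref{eq:radii}. There is a
constant $\bar c$, depending only on $C_{S_0}$, $C_{S_1}$, $s_2$, and $r$, such
that
\[
    n\ge\bar c\,\Bigl(d_0+d_1\log^2\frac{2d_1}{\varepsilon}\Bigr)
    \quad\Longrightarrow\quad
    \mu(\good)\ge1-\varepsilon\quad\text{and}\quad
    \CPI(\mugood)\le\frac{6}{nC_{S_0}}\,.
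\]
\end{corollary}
\begin{proof}
For $\bar c$ large, the last condition in~\eqref{eq:radii} holds,
$d_1\delta_1/n\le r$, and the exponent in~\eqref{eq:d0free} is at most $1$. The
first two facts give $\good\subseteq N$, so Assumption~\ref{ass:hess} holds.
Apply Theorem~\ref{thm:conc} and Proposition~\ref{prop:d0free}.
\end{proof}

\section{Sampling from random low-temperature Gibbs distributions}
\label{sec:random}

We now take $\ell$ in~\eqref{eq:gibbs} to be
$\ell_n\deq n^{-1}\sum_{i=1}^n\ell(\cdot\,;X_i)$, where the $X_i$ are i.i.d.
Let $\theta^\star$ maximize $\ell^\star\deq\E\ell_n$ over $\Theta$. As
in~\cite{WCC}, we take for granted that
$\nabla\ell^\star(\theta^\star)=\E\nabla\ell(\theta^\star;X_1)$. The sets $S_0$
and $S_1$ now index the positive and the vanishing coordinates of
$\theta^\star$, and both are non-empty.

\subsection{Assumptions}

For $r_0,r_1>0$, put $R\deq r_0+r_1\sqrt{d_1}$ and
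\[
    B\deq\{\theta\in\Theta:\norm{\theta_{S_0}-\theta^\star_{S_0}}_2\le r_0\,,\;
    \norm{\theta_{S_1}}_\infty\le r_1\}\,.
\]

\begin{assumption}[Localization]\label{ass:local}
With probability at least $1-\eta$, the maximizer $\mode$ of $\ell_n$ over
$\Theta$ exists and lies in $B$, and $\ell_n$ is $C^2$ on $B$ with
$-\nabla^2_{S_0}\ell_n\succeq c_{S_0}I\succ0$ and
$\norm{\nabla^2\ell_n}_{\rm op}\le s_2$ there.
\end{assumption}

\begin{assumption}[Score]\label{ass:score}
We have $\partial_j\ell^\star(\theta^\star)\le-c_{S_1}<0$ for $j\in S_1$. For
each unit vector $v$, the variable
$\langle v,\nabla\ell(\theta^\star;X_1)-\nabla\ell^\star(\theta^\star)\rangle$
has subexponential ($\psi_1$) norm at most $\sigma$.
\end{assumption}

\subsection{Main result}

\begin{theorem}[Poincar\'e inequality for the posterior]\label{thm:random}
Adopt Assumptions~\ref{ass:prior}, \ref{ass:local}, and~\ref{ass:score}, and
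write $\phi(x)\deq x\vee x^2$. Suppose that $3R\le c_{S_1}/s_2$ and
\[
    n\gg\max\Bigl\{\phi\Bigl(\frac{\sigma}{c_{S_0}r_0\wedge c_{S_1}}\Bigr)
    \bigl(d+\log(1/\eta)\bigr)\,,\;\frac{\delta_0^2d_0}{r_0^2}\,,\;
    \frac{\delta_1}{r_1}\Bigr\}\,.
\]
Then, with probability at least $1-2\eta$, both~\eqref{eq:main}
and~\eqref{eq:d0free} hold with $c_{S_0}$ in place of $C_{S_0}$.
\end{theorem}

This contains~\cite[Theorem 4.7]{WCC}. Assumption~\ref{ass:local} merges four
events from that paper, which changes $\eta$ by a constant factor. The sample
size condition there has $c_0$ in place of $r_0$ in the middle term, and their
Assumption 4.3 stipulates $r_0\ge c_0$.

\begin{proof}
It suffices to show that $\mode_{S_1}=0$ and $\good\subseteq B$. We follow the
localization argument of~\cite{WCC}. Let
$g\deq\nabla\ell_n(\theta^\star)-\nabla\ell^\star(\theta^\star)$ and
$\tau\deq(c_{S_0}r_0\wedge c_{S_1})/4$. Bernstein's
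inequality~\cite[Theorem 2.8.1]{Ver} states that an average of $n$ independent
centered variables with $\psi_1$ norms at most $\sigma$ exceeds $s>0$ with
probability at most $2\exp\{-cn/\phi(\sigma/s)\}$, for a universal $c>0$. A
union bound over a $\frac12$-net of the unit sphere with at most $5^d$ points
gives
\[
    \PP(\norm g_2>\tau)\le2\cdot5^d\exp\{-cn/\phi(2\sigma/\tau)\}\le\eta\,.
\]
We work on the event where $\norm g_2\le\tau$ and Assumption~\ref{ass:local}
holds. For $j\in S_1$,
\[
    \partial_j\ell_n(\mode)\le\partial_j\ell_n(\theta^\star)+s_2R
    \le-c_{S_1}+\tau+s_2R<0\,,
\]
so $\mode_j=0$ by optimality. Thus $\Delta\deq\mode-\theta^\star$ is supported
on $S_0$, where $\nabla\ell^\star(\theta^\star)$ vanishes. By strong concavity
along the segment from $\theta^\star$ to $\mode$,
\[
    0\le\ell_n(\mode)-\ell_n(\theta^\star)
    \le\tau\norm\Delta_2-\frac{c_{S_0}}{2}\norm\Delta_2^2\,,
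\]
whence $\norm\Delta_2\le r_0/2$. Since also $\delta_0\sqrt{d_0/n}\le r_0/2$ and
$\delta_1/n\le r_1$, we have $\good\subseteq B$. Now apply
Theorem~\ref{thm:main} and Proposition~\ref{prop:d0free}.
\end{proof}

\section{Conclusion}

On the good set, a constrained Gibbs measure is a bounded perturbation of a
strongly log-concave measure, and the perturbation is an explicit quadratic.
This gives the Poincar\'e inequality of~\cite{WCC} directly. The approach
remains local, so sampling still requires approximate knowledge of the mode. We
have not revisited the model-specific estimates of~\cite{WCC}, nor their
concentration theorem for targets that are not log-concave.

\begin{thebibliography}{99}

\bibitem{WCC} R.~Wang, X.~Chen, and S.~Chewi.
Sampling from constrained Gibbs measures: with applications to
high-dimensional Bayesian inference. arXiv:2602.22369, 2026.

\bibitem{NW} R.~Nickl and S.~Wang.
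On polynomial-time computation of high-dimensional posterior measures by
Langevin-type algorithms. \emph{J. Eur. Math. Soc.}, 26:1031--1112, 2024.

\bibitem{BG} N.~A. Bochkina and P.~J. Green.
The Bernstein--von Mises theorem and nonregular models.
\emph{Ann. Statist.}, 42:1850--1878, 2014.

\bibitem{Bru} V.-E. Brunel.
Bernstein--von Mises theorem for log-concave posteriors.
arXiv:2602.10256, 2026.

\bibitem{Ma} Y.-A. Ma, Y.~Chen, C.~Jin, N.~Flammarion, and M.~I. Jordan.
Sampling can be faster than optimization.
\emph{Proc. Natl. Acad. Sci. USA}, 116:20881--20885, 2019.

\bibitem{Sch} A.~Schlichting.
Poincar\'e and log-Sobolev inequalities for mixtures.
\emph{Entropy}, 21:89, 2019.

\bibitem{ADFN} C.~S. Adjiman, S.~Dallwig, C.~A. Floudas, and A.~Neumaier.
A global optimization method, $\alpha$BB, for general twice-differentiable
constrained NLPs. I. Theoretical advances.
\emph{Comput. Chem. Eng.}, 22:1137--1158, 1998.

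\bibitem{KM} B.~Klartag and V.~D. Milman.
Geometry of log-concave functions and measures.
\emph{Geom. Dedicata}, 112:169--182, 2005.

\bibitem{LV} L.~Lov\'asz and S.~Vempala.
The geometry of logconcave functions and sampling algorithms.
\emph{Random Structures Algorithms}, 30:307--358, 2007.

\bibitem{BL76} H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to
the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{BE} D.~Bakry and M.~\'Emery.
Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX},
Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BoL} S.~G. Bobkov and M.~Ledoux.
From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev
inequalities. \emph{Geom. Funct. Anal.}, 10:1028--1052, 2000.

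\bibitem{CL} D.~Chafa\"i and J.~Lehec.
On Poincar\'e and logarithmic Sobolev inequalities for a class of singular
Gibbs measures. arXiv:1805.00708, 2018.

\bibitem{HS} R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{Ver} R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:conc}}\label{app:conc}

Let $W\deq\log\mu(\mode)-\log\mu$. This function is convex on $\Theta$ and
vanishes at $\mode$. Put $T\deq2d+2\log(2/\varepsilon)$.

\paragraph{Mass of a level set.}
Convexity gives $W((\theta+\mode)/2)\le W(\theta)/2$. Since
$(\Theta+\mode)/2\subseteq\Theta$, a change of variables shows that
$\int_\Theta e^{-W/2}\le2^d\int_\Theta e^{-W}$. Therefore
\begin{equation}\label{eq:level}
    \mu(W>T)\le e^{-T/2}\,\frac{\int_\Theta e^{-W/2}}{\int_\Theta e^{-W}}
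    \le2^de^{-T/2}\le\frac\varepsilon2\,.
\end{equation}

\paragraph{Location of the level set.}
On $N$ we have $\norm{\theta-\mode}_2\le2r$, so
$\partial_j\ell\le-C_{S_1}+2s_2r\le-C_{S_1}/2$ for $j\in S_1$. Together with
$L_\pi\le nC_{S_1}/4$, this yields
\begin{equation}\label{eq:shift}
    W(\theta)-W(\theta-he_j)\ge\frac{nC_{S_1}}{4}\,h
    \qquad\text{for }\theta\in N\,,\ j\in S_1\,,\ 0\le h\le\theta_j\,.
\end{equation}
Let $\theta\in N$ and $x\deq\norm{\theta_{S_0}-\mode_{S_0}}_2$. As
$\nabla_{S_0}\ell(\mode)=0$ and $L_\pi^2\le nC_{S_0}$,
\[
    W(\theta_{S_0},0)\ge\frac{nC_{S_0}}{2}\,x^2-L_\pi\sqrt{d_0}\,x
    \ge\frac{nC_{S_0}}{4}\,x^2-d_0\,.
\]
Apply~\eqref{eq:shift} to each non-regular coordinate in turn. If
$\theta\in N$ and $W(\theta)\le T$, we obtain
\begin{equation}\label{eq:growth}
    \frac{nC_{S_0}}{4}\,x^2+\frac{nC_{S_1}}{4}\,\norm{\theta_{S_1}}_1
    \le W(\theta)+d_0\le D\,.
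\end{equation}
By the condition on $n$, such a point satisfies
$x\vee\norm{\theta_{S_1}}_1<r$. The set $\{W\le T\}$ is convex and contains
$\mode$. If it contained a point outside $N$, it would also contain one with
$x\vee\norm{\theta_{S_1}}_1=r$, which we have just excluded. Hence
$\{W\le T\}\subseteq N$. By~\eqref{eq:growth} and the condition on $\delta_0$,
we also have $x\le\delta_0\sqrt{d_0/n}$ on $\{W\le T\}$.

\paragraph{Finishing the proof.}
Let $h\deq\delta_1/n$ and $A_j\deq N\cap\{\theta_j>h\}$ for $j\in S_1$.
By~\eqref{eq:shift} and the condition on $\delta_1$,
\[
    \mu(A_j)\le e^{-C_{S_1}\delta_1/4}\int_{A_j}\mu(\theta-he_j)\,d\theta
    \le\frac{\varepsilon}{2d_1}\,.
\]
The previous step shows that
$\Theta\setminus\good\subseteq\{W>T\}\cup\bigcup_{j\in S_1}A_j$. A union bound
and~\eqref{eq:level} give $\mu(\Theta\setminus\good)\le\varepsilon$. \qed

\end{document}
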